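\documentclass[a4paper]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\range}{range}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Making Kurepa Trees Non-Distributive: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giron and Hayut proved that a Kurepa tree can be made non-distributive by a proper forcing that preserves $\aleph_1$ and $\aleph_2$. We give a short proof of their theorem using a different forcing. A condition is a finite specializing function together with a finite set of countable models, which need not be related to each other in any way. Properness takes one application of compactness, and the $\aleph_2$-chain condition follows by counting, so all cardinals are preserved.
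\end{abstract}
\maketitle

\section{Introduction}

In 1970, Baumgartner, Malitz and Reinhardt \cite{BMR} showed that finite approximations will add to any Aronszajn tree a function into $\omega$ which is injective on chains, and that this forcing is c.c.c. Once such a function exists, the tree cannot acquire a cofinal branch unless $\omega_1$ is collapsed. Baumgartner extended the method to trees with at most $\aleph_1$ branches: one sets aside pairwise disjoint final segments of the branches and specializes what is left (see \cite{Baumgartner}). A Kurepa tree has more branches than nodes, so no such choice of final segments is possible.

Giron and Hayut \cite{GH} call a Kurepa tree \emph{sealed} if no forcing that preserves both $\omega_1$ and $\omega_2$ adds a branch to it. Their main theorem is that a proper forcing preserving $\aleph_1$ and $\aleph_2$ can seal a given Kurepa tree against the forcing notions of the ground model, and so make it non-distributive.

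We reprove that theorem here, in a slightly stronger form. After fixing notation in Section~\ref{sec:prelim}, we define the forcing and show that it preserves cardinals in Section~\ref{sec:poset}. Its effect on the tree is determined in Section~\ref{sec:generic}.

\begin{theorem*}
Let $T$ be a Kurepa tree, or any other $\omega_1$-tree. There is a proper $\aleph_2$-c.c.\ forcing notion $\PP$, which therefore preserves all cardinals, such that:
\begin{enumerate}
\item if $\QQ$ is a forcing notion in the ground model which forces that $T$ has a new branch, then $\PP\times\QQ$ collapses $\omega_1$;
\item if $T$ is non-trivial as a forcing notion (as every normal tree is), then $\PP$ forces that $T$ is not distributive.
\end{enumerate}
\end{theorem*}

The proviso in (2) is implicit in \cite{GH} and cannot be dropped; see Definition~\ref{def:distributive}.

The proof in \cite{GH}, which is the only earlier one known to us, adds a monotone function on the nodes and branches of $T$, with Neeman's sequences of models of two types \cite{Neeman} as side conditions. To amalgamate two conditions one has to close their domains under meets, projections and branches, and to eliminate three kinds of incompatibility by a repeated colouring argument. A second properness argument, for models of size $\aleph_1$, preserves $\aleph_2$.

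Two changes remove this work. First, we add a \emph{partial} specializing function, and a side condition merely forbids it to be defined on certain final segments of branches. Conditions are then amalgamated by taking unions. Second, we impose no relation between the models in a condition. The tree makes this harmless, because a node outside a model lies on at most one branch from that model. It also makes the $\aleph_2$-c.c.\ immediate, with no assumption on cardinal arithmetic.

From \cite{GH} we take the idea of letting each model control its own branches, and the use of compactness together with elementarity. The latter appears there as a folklore version of the ultrafilter argument of \cite{BMR}, and Lemma~\ref{lem:reflection} is a form of it. No result of \cite{GH} is assumed. The last section recalls a question which remains open.

\section{Preliminaries}\label{sec:prelim}

We use only textbook facts about forcing, all of which are in \cite{Jech}.

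Fix an $\omega_1$-tree $T$, that is, a tree of height $\omega_1$ with countable levels. We may assume that $T\in H(\omega_2)$. Its $\alpha$-th level is $T_\alpha$, and $T\restriction\alpha=\bigcup_{\beta<\alpha}T_\beta$. A \emph{branch} is a chain which meets every level, and $[T]$ is the set of branches. Branches are closed downwards, so two branches which differ at some level have no common node at or above that level. The tree is \emph{Kurepa} if it has at least $\aleph_2$ branches.

\begin{definition}\label{def:distributive}
We force with $T$ in the reverse order. The tree is \emph{distributive} if this forcing adds no new $\omega$-sequence of ordinals. It is \emph{non-trivial} if there is $t\in T$ such that every $s\geq_T t$ has two incomparable extensions.
\end{definition}

In a trivial tree the nodes whose extensions form a chain are dense. Forcing with such a tree adds nothing, so it is distributive in every extension.

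\subsection{Properness and side conditions}

Let $\PP$ be a forcing notion and let $M\prec H(\theta)$ be countable, where $\theta$ is a large regular cardinal and $\PP\in M$. A condition $p^*$ is \emph{$M$-generic} if for every dense $D\in M$, each $q\leq p^*$ is compatible with a member of $D\cap M$. The forcing is \emph{proper} if, for a club of such $M$, every $p\in\PP\cap M$ has an $M$-generic extension. Proper forcing preserves $\aleph_1$.

Putting elementary submodels into the conditions in order to obtain properness is due to Todor\v{c}evi\'c \cite{Todorcevic}. Our requirement that points outside a model avoid the small sets in that model is typical of his method; compare Zapletal's ideal-based forcings \cite{Zapletal}, \cite[Section~4]{CZ}. In those forcings the models form an $\in$-chain. Relaxing this to get a chain condition also has precedents. Matrices of models give the $\aleph_2$-c.c.\ under CH (see \cite{KT}), and in \cite{AG} the chain condition relies on the pure side condition forcing being trivial, as ours is.

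By a \emph{model} we shall mean a countable $N\prec H(\theta)$ with $T\in N$, for some regular $\theta\geq\omega_2$.

\begin{definition}
For a model $N$, let $\delta_N=N\cap\omega_1$ and
\[
R(N)=\bigcup\{\,b\setminus N\mid b\in[T]\cap N\,\}.
\]
We say that the nodes in $R(N)$ are \emph{reserved} by $N$.
\end{definition}

\begin{lemma}\label{lem:models}
Let $N$ be a model.
\begin{enumerate}
\item\label{it:levels} $T\cap N=T\restriction\delta_N$.
\item\label{it:unique} Each node of $T\setminus N$ lies on at most one branch that belongs to $N$.
\item\label{it:chains} Each chain of $T$ that belongs to $N$ is contained in $N\cup R(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that countable elements of $N$ are subsets of $N$. For (\ref{it:levels}), the level of a node in $N$ is below $\delta_N$, and for $\alpha<\delta_N$ the set $T_\alpha$ is a countable element of $N$. For (\ref{it:unique}), by elementarity two distinct branches in $N$ differ at a level below $\delta_N$. For (\ref{it:chains}), a countable chain in $N$ is contained in $N$, and the downward closure of an uncountable one is a branch in $N$.
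\end{proof}

\section{The Sealing Poset}\label{sec:poset}

We start with the one combinatorial fact behind the proof of properness. Note that its set $C$ is not required to belong to $M$.

\begin{lemma}\label{lem:reflection}
Let $M$ be a model and let $Z\in M$ be a family of finite subsets of $T$. Suppose that some $a\in Z$ is disjoint from $M\cup R(M)$. If $C\subseteq T$ is a union of finitely many chains, then some $z\in Z\cap M$ is disjoint from $C$.
\end{lemma}

\begin{proof}
Suppose that $C$ is a union of $n$ chains and meets every member of $Z\cap M$. Call a family $Y\subseteq Z$ \emph{pierced} if there are $n$ chains whose union meets every member of $Y$. A finite $Y\subseteq Z$ which belongs to $M$ is a subset of $Z\cap M$, so it is pierced. By elementarity, every finite $Y\subseteq Z$ is pierced.

The chains of $T$ form a closed subset $K$ of the compact space $2^T$. For $z\in Z$, the set of $(c_1,\dots,c_n)\in K^n$ such that $c_1\cup\dots\cup c_n$ meets $z$ is closed, as $z$ is finite. We have just seen that these closed sets have the finite intersection property. Hence $Z$ is pierced, and by elementarity this is witnessed by chains in $M$. One of them meets $a$, contrary to Lemma~\ref{lem:models}(\ref{it:chains}).
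\end{proof}

\begin{definition}\label{def:poset}
A condition in $\PP$ is a pair $p=\langle f_p,\cN_p\rangle$ such that:
\begin{enumerate}
\item $f_p$ is a finite partial function from $T$ to $\omega$ which is injective on chains;
\item $\cN_p$ is a finite set of models $N\prec H(\omega_2)$;
\item $\dom f_p$ is disjoint from $R_p=\bigcup_{N\in\cN_p}R(N)$.
\end{enumerate}
We let $q\leq p$ if $f_q\supseteq f_p$ and $\cN_q\supseteq\cN_p$.
\end{definition}

\begin{remark}
The first coordinate is the forcing of \cite{BMR}. Used alone, it would map each branch injectively into $\omega$ and so collapse $\omega_1$. Reserving a final segment of a branch protects that branch. A new branch belongs to none of the models and receives no such protection.
\end{remark}

\begin{lemma}\label{lem:proper}
$\PP$ is proper.
\end{lemma}

\begin{proof}
Let $\theta$ be large and regular, let $M\prec H(\theta)$ be countable with $T,\PP\in M$, and let $p\in\PP\cap M$. The model $M\cap H(\omega_2)\prec H(\omega_2)$ has the same nodes and branches as $M$, so it reserves exactly $R(M)$. Since $\dom f_p\subseteq M$, the pair
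\[
p^*=\langle f_p,\ \cN_p\cup\{M\cap H(\omega_2)\}\rangle
\]
is a condition extending $p$. We show that it is $M$-generic. Let $D\in M$ be dense and let $q\leq p^*$. Extending $q$, we may assume that $q\in D$. Put
\[
g=f_q\restriction M,\qquad a=\dom f_q\setminus M.
\]
Then $g\in M$, and $a$ is disjoint from $M\cup R(M)$ because $q\leq p^*$.

Choose $\gamma<\delta_M$ such that each $N\in\cN_q$ has either $\delta_N\leq\gamma$ or $\delta_N\geq\delta_M$. Let $U$ be the set of nodes in $T_\gamma$ which lie below a member of $a$, and let
\[
W=\{\,s\in T\mid u\leq_T s\text{ for some }u\in U\,\}.
\]
Then $a\subseteq W$. As $U$ is a finite subset of $M$, we have $W\in M$. Therefore the family
\[
Z=\{\,z\subseteq W\mid \text{some }r\in D\text{ has }g\subseteq f_r\text{ and }\dom f_r\setminus\dom g=z\,\}
\]
belongs to $M$, and $q$ witnesses that $a\in Z$. The nodes we need to avoid are those in
\[
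C=\{\,s\in W\cap M\mid s\in R_q,\text{ or }s<_T t\text{ for some }t\in a\,\}.
\]
\emph{This set is a union of finitely many chains.} Indeed, the predecessors of each $t\in a$ form a chain. Now let $N\in\cN_q$. If $\delta_N\geq\delta_M$, then $R(N)$ is disjoint from $M$. If $\delta_N\leq\gamma$, then $U$ is disjoint from $N$. Every branch which meets $W$ passes through $U$, so by Lemma~\ref{lem:models}(\ref{it:unique}) at most $|U|$ branches in $N$ meet $W$, and they cover $R(N)\cap W$.

By Lemma~\ref{lem:reflection} there is $z\in Z\cap M$ disjoint from $C$. Let $r\in D\cap M$ witness that $z\in Z$. Note that $z\subseteq W\cap M$. We claim that $\langle f_q\cup f_r,\ \cN_q\cup\cN_r\rangle$ is a condition, so that $q$ and $r$ are compatible. Both $f_q$ and $f_r$ extend $g$, by the disjoint sets of nodes $a$ and $z$ respectively, so $f_q\cup f_r$ is a function. Since $q$ and $r$ are conditions, only three things are left to check.
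\begin{itemize}
\item \emph{No $s\in z$ is comparable with any $t\in a$.} The level of $s$ is lower than that of $t$, and $s\not<_T t$ because $s\notin C$.
\item \emph{$z$ is disjoint from $R_q$.} This holds because $z$ is disjoint from $C$.
\item \emph{$a$ is disjoint from $R_r$.} Each $N\in\cN_r$ is a countable element of $M$, hence a subset of $M$. So $R_r\subseteq M\cup R(M)$, and $a$ avoids this set.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:cc}
$\PP$ is $\aleph_2$-c.c.
\end{lemma}

\begin{proof}
There are only $\aleph_1$ possibilities for $f_p$. If $f_p=f_q$, then $\langle f_p,\cN_p\cup\cN_q\rangle$ is a common extension of $p$ and $q$.
\end{proof}

By these two lemmas $\PP$ preserves all cardinals. In particular, a Kurepa tree remains Kurepa.

\section{The Generic Object}\label{sec:generic}

If $G\subseteq\PP$ is generic, then $f_G=\bigcup_{p\in G}f_p$ is a partial function from $T$ to $\omega$ which is injective on chains.

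\begin{theorem}\label{thm:collapse}
Let $\QQ\in V$ be a forcing notion and let $G\times H\subseteq\PP\times\QQ$ be generic over $V$. If $T$ has a branch $c\in V[H]\setminus V$, then $\omega_1^V$ is countable in $V[G][H]$.
\end{theorem}

\begin{proof}
Work in $V[H]$, and let $p\in\PP$ and $\alpha<\omega_1^V$. For $N\in\cN_p$, a branch $b\in N$ which meets $c$ outside $N$ contains the node of $c$ at level $\delta_N$. By Lemma~\ref{lem:models}(\ref{it:unique}) there is at most one such $b$, and it is different from $c$ because it lies in $V$. Hence $c\cap R(N)$ is bounded in $c$. As $\cN_p$ is finite, we can choose $t\in c$ of level at least $\alpha$ with $t\notin R_p\cup\dom f_p$. For any $n\notin\range f_p$, the pair $\langle f_p\cup\{\langle t,n\rangle\},\cN_p\rangle$ is a condition extending $p$.

So for each $\alpha<\omega_1^V$, the conditions $q$ such that $\dom f_q$ contains a node of $c$ of level at least $\alpha$ form a dense set in $V[H]$. By the product lemma, $G$ is generic over $V[H]$. It follows that $c\cap\dom f_G$ is cofinal in $c$. This set is countable, since $f_G$ maps it injectively into $\omega$. Thus in $V[G][H]$ the ordinal $\omega_1^V$ is a countable union of countable ordinals.
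\end{proof}

\begin{corollary}\label{cor:nondistributive}
If $T$ is non-trivial and $G\subseteq\PP$ is generic, then $T$ is not distributive in $V[G]$.
\end{corollary}

\begin{proof}
Let $t$ witness that $T$ is non-trivial, and let $H\subseteq T$ be generic over $V[G]$ with $t\in H$. Then $H$ is a downward closed chain. Its complement is dense above $t$, so $H\notin V[G]$. If $H\subseteq T\restriction\alpha$ for some $\alpha<\omega_1^V$, then $H$ is a new subset of a countable set. Otherwise $H$ is a branch in $V[H]\setminus V$, and by Theorem~\ref{thm:collapse} the ordinal $\omega_1^{V[G]}=\omega_1^V$ is countable in $V[G][H]$. In both cases $V[G][H]$ contains an $\omega$-sequence of ordinals which is not in $V[G]$.
\end{proof}

Lemmas~\ref{lem:proper} and~\ref{lem:cc}, Theorem~\ref{thm:collapse} and Corollary~\ref{cor:nondistributive} together prove the theorem stated in the introduction.

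\section{Open Questions}

The proof of Theorem~\ref{thm:collapse} needs $G$ to be generic over a model that already contains the new branch. Like the proof in \cite{GH}, it does not apply to forcing notions which first appear in $V[G]$, and so it does not settle the following problem.

\begin{question}[Giron and Hayut {\cite[Section~6]{GH}}]
Given a Kurepa tree $T$, must there be a forcing extension in which $T$ is a sealed Kurepa tree?
\end{question}

\end{document}
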